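\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}

\begin{document}
\baselineskip 18pt

\title[A direct proof of Troitsky's theorem]
      {A direct proof of Troitsky's\\ hyperinvariant subspace theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a two-paragraph proof of Troitsky's theorem on hyperinvariant
  subspaces of quasinilpotent operators. It uses neither duality nor
  Hilden's iteration, only the distances from the origin to the images
  of a ball under the powers of the operator.
\end{abstract}

\maketitle

Troitsky proved in~\cite{Troitsky} that a non-zero quasinilpotent
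operator on a Banach space has a hyperinvariant subspace if its commutant
satisfies a certain compactness condition; such a commutant is now called
{\it localizing}. He used the minimal vectors of Ansari and
Enflo~\cite{AE}, building on the work of Androulakis~\cite{Androulakis} in
super-reflexive spaces. Lomonosov, Radjavi, and Troitsky returned to the
theorem in~\cite{LRT}. The simplest earlier proof that we know combines a
lemma from the proof of their Theorem~2.3 with Hilden's ``ping-pong''
iteration~\cite{Michaels}. It is written out, in the wider setting of
Deddens algebras, by Lacruz~\cite{Lacruz}. The proof in this note is
direct and has no iteration. We choose a sequence in a ball, apply the
hypothesis to it once, and obtain from the limit a vector that generates
the required subspace. A comparison with the earlier arguments follows the
proof.

Throughout, $X$ is a real or complex Banach space, operators are bounded,
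and balls have positive radius. An operator $Q$ on $X$ is
\term{quasinilpotent} if $\norm{Q^k}^{1/k}\to 0$. We write $\{Q\}'$ for
the algebra of all operators commuting with $Q$. A \term{hyperinvariant
subspace} of $Q$ is a closed subspace, different from $\{0\}$ and $X$,
that is invariant under $\{Q\}'$. Both $\ker Q$ and the closure of an
orbit $\{Q\}'v=\{Tv\mid T\in\{Q\}'\}$ are closed subspaces invariant under
$\{Q\}'$, and the latter contains~$v$.

\begin{theorem}[Troitsky]
  Let $Q\neq 0$ be a quasinilpotent operator on $X$. Assume that some
  closed ball $B$ not containing the origin has the following property:
  each sequence $(x_n)$ in $B$ has a subsequence $(x_{n_i})$ such that
  $K_ix_{n_i}\to w$ in norm for some $w\neq 0$ and some $K_i\in\{Q\}'$
  with $\norm{K_i}\leq 1$. Then there is a hyperinvariant subspace
  for~$Q$.
\end{theorem}

\begin{remark}
  The assumption $Q\neq 0$ is tacit in~\cite{Troitsky}, and it is
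  necessary. The zero operator has no hyperinvariant subspace, yet it
  satisfies the remaining hypotheses because it commutes with operators of
  rank one (see the last paragraph of this note).
\end{remark}

\begin{proof}
  Put $d_k=\inf_{x\in B}\norm{Q^kx}$ for $k\geq 0$, and fix $n\geq 1$. The
  sequence $(n^kd_k)_{k\geq 0}$ starts at $d_0>0$ and tends to zero,
  because $n^k\norm{Q^k}\to 0$. So it drops at some step, that is,
  $nd_{k+1}<d_k$ for some $k$. For this $k$, pick $x_n\in B$ with
  $n\norm{Q^{k+1}x_n}<d_k$. If $S\in\{Q\}'$ and $\norm{S}\leq n$, then
  $\norm{Q^k(SQx_n)}=\norm{SQ^{k+1}x_n}<d_k$. Hence, by the definition
  of~$d_k$,
  \begin{equation}\label{eq:out}
    SQx_n\notin B\quad\text{whenever $S\in\{Q\}'$ and $\norm{S}\leq n$.}
  \end{equation}

  Apply the hypothesis to $(x_n)$ to get $K_ix_{n_i}\to w\neq 0$, and let
  $T\in\{Q\}'$. By~\eqref{eq:out}, the vectors $TK_iQx_{n_i}$ lie outside
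  $B$ once $n_i\geq\norm{T}$, so their limit $TQw$ is not in the interior
  of $B$. Thus $\overline{\{Q\}'Qw}\neq X$. If $Qw\neq 0$, this is a
  hyperinvariant subspace. If $Qw=0$, then $\ker Q$ is one.
\end{proof}

\bigskip

The subspace $\overline{\{Q\}'Qw}$ has the same form as
in~\cite{Androulakis,Troitsky}. In~\cite{Troitsky} it is shown to be
proper by constructing a functional that annihilates it. This takes a
reduction to dense range, a Hahn--Banach separation for each power of $Q$,
norm estimates for the separating functionals, a splitting of $X$ along
hyperplanes, and weak* compactness. None of these is needed to show that
the subspace misses an open ball. We have kept two ideas from the method
of minimal vectors. Minimizing $\norm{Q^kx}$ over a ball is the
``forward'' extremal problem of~\cite{AE}, whereas~\cite{Androulakis} and
\cite{Troitsky} use the ``backward'' problem of minimizing $\norm{y}$
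subject to $Q^ky\in B$. The comparison of two consecutive extremal values
also has a backward counterpart; see~\cite[Lemma~2.4]{Androulakis}.

The ping-pong proof \cite[Lemma~4 and the proof of Theorem~2]{Lacruz}
supposes that there is no hyperinvariant subspace and has two stages. The
first, taken from~\cite{LRT}, proves by contradiction that there is a
constant $c$ such that each $x\in B$ admits $S\in\{Q\}'$ with
$\norm{S}\leq c$ and $QSx\in B$. The second applies this lemma recursively
to construct operators $S_1,S_2,\dots$ for which all the vectors
$QS_m\cdots QS_1x$ stay in $B$, and estimates these products to reach
another contradiction. Our passage to the limit is the one used inside
that lemma, and, like Hilden, we use that $\norm{Q^k}$ decays faster than
any geometric sequence. The simplification lies in the choice of $x_n$ by
a single inequality between $d_k$ and $d_{k+1}$. This choice
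gives~\eqref{eq:out} at once, and it removes the constant $c$, the
recursion, the products, and both arguments by contradiction.

Since the operators $K_i$ are never multiplied together, little is
required of them. In place of being contractions in $\{Q\}'$, they may be
any operators satisfying $\norm{Q^jK_ix}\leq M\norm{Q^jx}$ for some $M$
and all $i,j\geq 1$ and $x\in X$. Indeed, if $T\in\{Q\}'$,
$n_i\geq M\norm{T}$, and $k$ is the index chosen for $n_i$, then
$$
  \bignorm{Q^k(TQK_ix_{n_i})}\leq
  M\norm{T}\,\bignorm{Q^{k+1}x_{n_i}}<d_k.
$$
So $TQK_ix_{n_i}\notin B$, and the proof ends as before. This covers the
operators with closed localizing Deddens algebra treated
in~\cite[Theorem~2]{Lacruz}, for which such an $M$ is supplied
by~\cite[Lemma~3]{Lacruz}.

Finally, as observed in~\cite{Androulakis,Troitsky}, the hypothesis on the
commutant holds whenever $\{Q\}'$ contains a compact operator $K\neq 0$.
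To see this, scale $K$ to have norm one, choose $x_0$ with
$\norm{Kx_0}=2$, and let $B$ be the closed ball of radius one about $x_0$.
Then $\norm{Kx}\geq 1$ on $B$, so $0\notin B$, and by compactness one may
take $K_i=K$ for all~$i$. The argument therefore also proves the
quasinilpotent case of Lomonosov's theorem~\cite{Lomonosov}, over either
field: {\it a non-zero quasinilpotent operator whose commutant contains a
non-zero compact operator has a hyperinvariant subspace.}

\end{document}
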